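# A short proof of the MacWilliams extension theorem for weighted poset metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Kan and Han reduced the MacWilliams extension property for a hierarchical weighted poset metric, over arbitrary modules, to the same property for Hamming weight. They deduced a classification over Artinian simple rings. We give a short, self-contained proof of both results. The reduction comes from one lemma on triangular 2×2 matrices. The Hamming-weight results that the original proof imports come from the roots of one polynomial and from one product identity.

## 1. The theorems

Let $S$ be a ring with identity. Modules are left $S$-modules and maps between them are linear. A *weight* on a module $X$ is a function $X\to\mathbb R_{\ge0}$ that vanishes exactly at $0$. An *isometry* is a weight-preserving automorphism. The module $X$ has the *MacWilliams extension property* (MEP) if every weight-preserving map from a submodule of $X$ to $X$ extends to an isometry.

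Fix a nonempty finite poset $P$, a function $\omega:P\to\mathbb R_{>0}$, and modules $H_i$ for $i\in P$. These modules may be zero or infinite. For $I\subseteq P$ put
$$\omega(I)=\sum_{i\in I}\omega(i),\qquad H_I=\bigoplus_{i\in I}H_i\ \subseteq\ H=H_P.$$
Write $x_I$ for the projection of $x\in H$ to $H_I$. An *ideal* of $P$ is a down-closed subset. Let $\langle x\rangle$ be the smallest ideal $I$ with $x\in H_I$. We give $H$ the weight
$$w(x)=\omega(\langle x\rangle).$$

The *level* $W_r$ consists of those $i$ for which a longest chain with top $i$ has $r$ elements. Let $W_1,\dots,W_m$ be the levels, and put $W_{<r}=W_1\cup\dots\cup W_{r-1}$. The poset is *hierarchical* if each element lies below all elements of higher levels. In that case its automorphisms are exactly the level-preserving permutations. We say that the level $W_r$ has the MEP if $H_{W_r}$ has it for the *level weight* $\omega(\operatorname{supp}x)$.

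A *class* is a nonempty set of the form $\{i\in W_r:\omega(i)=b\}$. The group $\operatorname{Aut}(P,\omega)$ of order automorphisms preserving $\omega$ maps each class onto itself.

We use the following conditions from [1].

- **(A)** For every $i$, each injective map from a submodule of $H_i$ to $H_i$ extends to an automorphism of $H_i$.
- **(B)** If $i<j$, then $H_i$ is $H_j$-injective. Here $X$ is *$Y$-injective* if every map from a submodule of $Y$ to $X$ extends to $Y$.
- **(C)** There is a nonzero $\xi\in H$ whose coordinates all have the same annihilator. In particular, every $\xi_i$ is nonzero.
- **(UDP)** Any two ideals $I,J$ with $\omega(I)=\omega(J)$ lie in one orbit of $\operatorname{Aut}(P,\omega)$.
- **(D)** (UDP) holds, and $H_i\cong H_j$ whenever $i,j$ lie in one class.
- **(Ham)** For every class $E$, the module $H_E$ has the MEP for the Hamming weight $|\operatorname{supp}x|$.

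**Theorem 1** ([1, Theorem 6.2, Theorem 6.1(2), Corollary 6.1]). *Suppose that $P$ is hierarchical.*

1. *$H$ has the MEP if and only if (A) and (B) hold and every level has the MEP.*
2. *The MEP implies (Ham).*
3. *(A), (B), (UDP) and (Ham) together imply the MEP.*
4. *If (C) holds, the MEP is equivalent to the conjunction of (A), (B), (D) and (Ham).*

*Now let $P$ be arbitrary, and assume (C).*

5. *The MEP implies (A), (B) and (D).*
6. *If $\omega\equiv1$, then (UDP) holds if and only if $P$ is hierarchical, and the equivalence in part 4 remains true.*

Write $\ell$ for composition length.

**Theorem 2** ([1, Theorem 6.4]). *Let $S\cong\operatorname{Mat}_e(K)$ for a division ring $K$, and let all $H_i$ be nonzero. Suppose that $P$ is hierarchical or $\omega\equiv1$. Then $H$ has the MEP if and only if the following hold:*

- *$H$ is finitely generated and satisfies (D).*
- *If $K$ is finite, of order $q$, then each class $E$ satisfies either $\ell(H_i)\le e$ for all $i\in E$, or*
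$$|E|<N:=\prod_{s=1}^{e}(q^s+1).$$

## 2. Earlier work and what is new

MacWilliams [2] proved the extension theorem for Hamming weight over a finite field. For the alphabet of $e\times k$ matrices over $\mathbb F_q$, the MEP holds in every length exactly when $k\le e$; see Wood [3], who gave an explicit counterexample for $k>e$. Dyshko [4] proved that the first failure occurs at length $N$. Barra and Gluesing-Luerssen [5] showed that a poset weight over a finite Frobenius ring has the MEP exactly when the poset is hierarchical. Machado and Firer [6] treated hierarchical weighted block metrics over $\mathbb F_2$.

Theorems 1 and 2 are due to Xu, Kan and Han [1], and theirs is the only proof in this generality that I know. Their later elementary proof [7] covers the case where $P$ is an antichain and every $H_i$ is $\mathbb F_q$.

The contribution here is the proof. It simplifies three steps.

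1. **The reduction to levels.** In [1], a first induction proves an extension theorem for maps that preserve $\langle x\rangle$. A second induction, using the structure of the isometry group, builds a poset automorphism that reduces the general case to that one. Lemma 4 replaces both arguments. It holds for arbitrary weights and uses neither supports nor (A).

2. **The isometries.** Lemma 3 shows directly that an isometry permutes the submodules belonging to principal ideals. It replaces Lemmas 3.1 and 3.2 and the proof of Theorem 3.1 in [1].

3. **Hamming weight.** For Theorem 2, [1] imports Dyshko's theorem and a separate result for infinite rings. The proof in [4] uses the Fourier transform for $k\le e$, an induction with Gaussian binomial identities for the lower bound, and Wood's construction for sharpness. Proposition 6 obtains all the positive cases from one minimal submodule, and the counterexample from linear dependence of $e+1$ columns. It uses no characters, Möbius functions or Gaussian coefficients.

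The test maps that show the necessity of (A), (B) and (D), and the splitting of a level into classes, follow [1]. They are proved in full below. The only result used without proof is the textbook description of modules over $\operatorname{Mat}_e(K)$. The further results of [1] in Theorems 4.2, 5.1, 6.3 and 6.5 are neither used nor reproved.

We often use the following observation. If $g,h$ are maps on the same module and $\ker g\subseteq\ker h$, then $g(x)\mapsto h(x)$ is a well-defined map on the image of $g$. It is injective if the kernels are equal.

## 3. Three lemmas

**Lemma 3 (isometries).** *Suppose that all $H_i$ are nonzero or that $P$ is hierarchical. For every isometry $\varphi$ of $H$ there is $\lambda\in\operatorname{Aut}(P,\omega)$, fixing each $i$ with $H_i=0$, such that:*

- *$\langle\varphi x\rangle=\lambda\langle x\rangle$ for all $x\in H$;*
- *$a\mapsto\varphi(a)_{\lambda i}$ is an isomorphism $H_i\to H_{\lambda i}$ for all $i$.*

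*Proof.* Put ${\downarrow}i=\{k:k\le i\}$, $V_i=H_{\downarrow i}$ and $p(i)=\omega({\downarrow}i)$. By the definition of $w$,
$$\begin{aligned}
x\in V_i&\ \Longrightarrow\ w(x)\le p(i),\\
x_j\ne0&\ \Longrightarrow\ p(j)\le w(x),\text{ with equality only if }x\in V_j.
\end{aligned}\tag{$*$}$$

Let $0\ne a\in H_i$. Since $a=\sum_j\varphi^{-1}(\varphi(a)_j)$, some component $b=\varphi(a)_j\in H_j$ satisfies $\varphi^{-1}(b)_i\neq0$. Then $b\ne0$, and
$$p(j)\le w(\varphi a)=p(i),\qquad p(i)\le w(\varphi^{-1}b)=p(j).$$
Hence $p(i)=p(j)$.

Let $x\in V_i$. If $\varphi(x)_j\ne0$, then $(*)$ gives $\varphi x\in V_j$. If $\varphi(x)_j=0$, the previous sentence applies to both $x+a$ and $a$, so again $\varphi x\in V_j$. Thus $\varphi V_i\subseteq V_j$. The same argument for $\varphi^{-1}$ and $b$ gives
$$\varphi V_i=V_j.$$

On $P^*=\{i:H_i\ne0\}$ we have $i\le k$ if and only if $V_i\subseteq V_k$. So $\lambda:i\mapsto j$ is a well-defined order automorphism of the finite poset $P^*$. If $P^*\ne P$, then $P$ is hierarchical, and the levels of $P^*$ are the nonempty sets $P^*\cap W_r$. Hence $\lambda$ preserves these sets and extends by the identity to an automorphism of $P$. Since $p(\lambda i)=p(i)$ for all $i$, induction on the level gives $\omega(\lambda i)=\omega(i)$.

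For every ideal $I$ we have $H_I=\sum_{i\in I\cap P^*}V_i$, so $\varphi H_I=H_{\lambda I}$. This gives the first assertion. The second follows by passing to the quotient $H_{\downarrow i}/H_{({\downarrow}i)\setminus\{i\}}\cong H_i$. ∎

In particular, when $P$ is an antichain every isometry is *monomial*: $\varphi H_i=H_{\lambda i}$.

**Lemma 4 (two blocks).** *Let $X,Y$ be modules with weights $u,v$, and suppose that $u\le c$ for a constant $c$. Give $X\oplus Y$ the weight*
$$w(x,y)=\begin{cases}u(x),&y=0,\\ c+v(y),&y\ne0.\end{cases}$$
*Then $X\oplus Y$ has the MEP if and only if $X$ and $Y$ have the MEP and $X$ is $Y$-injective.*

*Proof.* Note that $v(y)=\max\{w(x,y)-c,\,0\}$, and that $X$ is the set of elements of weight at most $c$. It follows that the isometries of $X\oplus Y$ are exactly the maps
$$(x,y)\mapsto(ax+hy,\ by),\tag{1}$$
where $a$ is an isometry of $X$, $b$ is an isometry of $Y$, and $h:Y\to X$ is any map.

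Suppose that $X\oplus Y$ has the MEP. Let $a_0$ be a weight-preserving map from a submodule of $X$ to $X$, let $b_0$ be such a map for $Y$, and let $h_0$ be any map from a submodule of $Y$ to $X$. Each of
$$(x,0)\mapsto(a_0x,0),\qquad(0,y)\mapsto(0,b_0y),\qquad(0,y)\mapsto(h_0y,y)$$
preserves $w$, and so extends to a map of the form (1). These give the required extensions of $a_0$, $b_0$ and $h_0$.

Conversely, let $f=(f_1,f_2)$ preserve $w$ on a submodule $C$ of $X\oplus Y$. We find $b$, $a$ and $h$ in turn.

- Since $v(f_2(x,y))=v(y)$, the rule $y\mapsto f_2(x,y)$ is well defined and preserves $v$. Extend it to an isometry $b$ of $Y$.
- On $C\cap X$ we have $f_2=0$, so $f_1$ preserves $u$ there. Extend $f_1|_{C\cap X}$ to an isometry $a$ of $X$.
- The map $f_1(x,y)-ax$ vanishes on $C\cap X$, so it depends only on $y$. Extend it to a map $h:Y\to X$.

The isometry (1) now extends $f$. ∎

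The last lemma is standard [8, §16].

**Lemma 5.** *A finite direct sum $\bigoplus X_i$ is injective relative to a finite direct sum $\bigoplus Y_j$ if and only if every $X_i$ is $Y_j$-injective for every $j$.*

*Proof.* Maps into a finite direct sum extend componentwise, so we may take a single target $X$. Necessity follows by restriction. For sufficiency, by induction it is enough to extend a map $g:C\to X$ with $C\subseteq Y_1\oplus Y_2$. Extend $g|_{C\cap Y_1}$ to $g_1:Y_1\to X$. Then $g(y_1,y_2)-g_1(y_1)$ depends only on $y_2$, so it extends to $g_2:Y_2\to X$. The map $g_1(y_1)+g_2(y_2)$ extends $g$. ∎

## 4. Proof of Theorem 1

Lemma 3 applies throughout, because (C) forces every $H_i$ to be nonzero.

**The MEP implies (A) and (B).** Let $B\ne0$ be a submodule of $H_j$. An injective map $g:B\to H_j$ preserves $w$, so it extends to an isometry $\varphi$. The associated $\lambda$ fixes $j$, since $\langle gb\rangle=\langle b\rangle={\downarrow}j$ for $b\neq0$. By Lemma 3, $a\mapsto\varphi(a)_j$ is an automorphism of $H_j$ that extends $g$.

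If $i<j$ and $h:B\to H_i$ is any map, then $b\mapsto b+h(b)$ preserves $w$. For an extension $\psi$ of this map, $a\mapsto\psi(a)_i$ extends $h$ to $H_j$.

**Part 1.** Let $P$ be hierarchical with $m\ge2$. Then $w$ has the form in Lemma 4, where $X=H_{W_{<m}}$ has its poset weight, $Y=H_{W_m}$ has its level weight, and $c=\omega(W_{<m})$. By induction on $m$, the module $H$ has the MEP if and only if every level has the MEP and $H_{W_{<r}}$ is $H_{W_r}$-injective for every $r$. By Lemma 5, the last condition is (B). Since the MEP implies (A), part 1 follows. We also see that (A) is redundant in its statement.

**Part 2.** Let $E\subseteq W_r$ be a class. A map that preserves Hamming weight from a submodule of $H_E$ to $H_E$ also preserves the level weight. By part 1, it extends to an isometry of $H_{W_r}$. By Lemma 3 for the antichain $W_r$, this isometry maps $H_E$ onto itself. Its restriction to $H_E$ is the required extension.

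**Part 3.** By part 1, it suffices to show that each level $W_r$ has the MEP. Let $f$ preserve the level weight on a submodule $C\subseteq H_{W_r}$. For $x\in C$, the ideals
$$W_{<r}\cup\operatorname{supp}x\qquad\text{and}\qquad W_{<r}\cup\operatorname{supp}f(x)$$
have the same value of $\omega$. By (UDP), they meet each class $E\subseteq W_r$ in equally many elements. So $x_E\mapsto f(x)_E$ is well defined and preserves Hamming weight. By (Ham), it extends to an isometry of $H_E$. The direct sum of these isometries extends $f$ and preserves the level weight.

**Part 5.** Only (D) remains. Let $I,J$ be ideals with $\omega(I)=\omega(J)$, and take $\xi$ from (C). For each $s\in S$, the word $s\xi$ is either zero or nonzero in every coordinate. Hence $w(s\xi_I)=w(s\xi_J)$, and $s\xi_I\mapsto s\xi_J$ is a well-defined weight-preserving map. Extend it and apply Lemma 3. We obtain $\lambda\in\operatorname{Aut}(P,\omega)$ with $\lambda I=J$ and $H_i\cong H_{\lambda i}$ for all $i$. This proves (UDP).

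For $i,j$ in one class of $W_r$, take $I=W_{<r}\cup\{i\}$ and $J=W_{<r}\cup\{j\}$. Then $\lambda i=j$, so $H_i\cong H_j$.

**Part 4** follows from parts 2, 3 and 5.

**Part 6.** Let $\omega\equiv1$. If $P$ is hierarchical, every ideal has the form $W_{<r}\cup U$ with $U\subseteq W_r$. Two ideals of equal size therefore differ by a level-preserving permutation, and (UDP) holds.

If $P$ is not hierarchical, some $j\in W_r$ fails to lie above every element of $I=W_{<r}$. Choose $i$ maximal among the elements of $I$ that are not below $j$. Then $i$ is maximal in $I$, so $(I\setminus\{i\})\cup\{j\}$ is another ideal of size $|I|$. Every automorphism maps $I$ onto itself, so (UDP) fails.

By part 5, each side of the equivalence in part 4 now forces $P$ to be hierarchical. So part 4 applies. ∎

## 5. Proof of Theorem 2

Let $S=\operatorname{Mat}_e(K)$, and let $L=K^e$ be the simple module of columns. We use three textbook facts [8]: every $S$-module is a direct sum of copies of $L$; $S\cong L^e$; and the endomorphisms of $L$ are the right multiplications by elements of $K$. They have the following consequences.

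- Every submodule is a direct summand. Every module of length at most $e$ is cyclic.
- If $|K|=q$ is finite, then $|\operatorname{Hom}(L^s,U)|=q^{s\ell(U)}$ for $U$ of finite length.
- A module has the property in (A) exactly when it has finite length. Indeed, in finite length isomorphic submodules have isomorphic complements. In infinite length there is an injective endomorphism that is not surjective.

**Proposition 6.** *Let $M=L^k$ and $k,n\ge1$. Then $M^n$ fails the MEP for Hamming weight if and only if $K$ is finite, $k>e$ and $n\ge N$.*

*Proof of necessity.* Suppose that $C\subseteq M^n$ and that $f:C\to M^n$ preserves Hamming weight but does not extend. Consider the $2n$ kernels
$$U_i=\{x\in C:x_i=0\},\qquad U_i'=\{x\in C:f(x)_i=0\}.$$
If $U_i=U'_{\sigma i}$ for all $i$ and some permutation $\sigma$, the injective maps $x_i\mapsto f(x)_{\sigma i}$ extend to automorphisms of $M$, and these give a monomial extension of $f$. So the two lists differ as multisets.

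For a submodule $T\subseteq C$, put
$$d(T)=\#\{i:T\subseteq U_i\}-\#\{i:T\subseteq U_i'\}.$$
This is nonzero when $T$ is maximal among the submodules that have different multiplicities in the two lists. We may therefore fix a **minimal** $T$ with $d(T)\ne0$. Put $t=\ell(T)$. Preservation of Hamming weight says that $d(Sx)=0$ for every $x\in C$. So $T$ is not cyclic, and $t>e$.

Each maximal submodule $T'$ of $T$ has $d(T')=0\ne d(T)$. Hence one of the $2n$ kernels contains $T'$ but not $T$, and so meets $T$ exactly in $T'$. Thus $T$ has at most $2n$ maximal submodules. But $T\cong L^t$ has the distinct maximal submodules $\{y:y_1=y_2a\}$ for $a\in K$. So $K$ is finite, say of order $q$.

Now consider the polynomial
$$F(z)=\sum_{i=1}^n\left(z^{\ell(U_i\cap T)}-z^{\ell(U_i'\cap T)}\right).$$
It has degree $t$ and leading coefficient $d(T)$. For a submodule $U\subseteq C$, exactly $q^{s\ell(U\cap T)}$ maps $L^s\to T$ have image in $U$. Therefore
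$$F(q^s)=\sum_{g\in\operatorname{Hom}(L^s,T)}d(\operatorname{im}g).$$
For $0\le s<t$, each image is a proper submodule of $T$, so the sum is zero. We have found all $t$ roots:
$$F(z)=d(T)\prod_{s=0}^{t-1}(z-q^s).$$

The constant term is nonzero, so one of the kernels meets $T$ trivially. Thus $T$ embeds in $M$, and $k\ge t>e$. Evaluation at $-1$ gives
$$2n\ \ge\ |F(-1)|\ \ge\ \prod_{s=0}^{t-1}(1+q^s)\ \ge\ 2N.$$

*Proof of sufficiency.* Let $|K|=q$, $k>e$ and $n\ge N$. Embed $X=L^{e+1}$ in $M$, and view $x\in X$ as a matrix with columns $x_0,\dots,x_e\in K^e$.

Let $\mathcal G$ be the set of upper triangular $(e+1)\times(e+1)$ matrices over $K$ in which each column either is zero or has diagonal entry $1$. Column $s$, for $0\le s\le e$, has $1+q^s$ possibilities, so $|\mathcal G|=2N$. Give $G\in\mathcal G$ the sign $\varepsilon(G)=(-1)^{\nu}$, where $\nu$ is its number of nonzero columns.

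Let $r_s(x)$ be the number of solutions $(a_0,\dots,a_{s-1})\in K^s$ of
$$x_0a_0+\dots+x_{s-1}a_{s-1}+x_s=0.$$
The condition $xG=0$ constrains the columns of $G$ separately. Hence
$$\sum_{G\in\mathcal G:\ xG=0}\varepsilon(G)=\prod_{s=0}^{e}\bigl(1-r_s(x)\bigr).\tag{2}$$
The $e+1$ columns of $x$ are linearly dependent. The first column $x_s$ that lies in the span of its predecessors has independent predecessors, so $r_s(x)=1$. Thus (2) vanishes for every $x$. Taking $x=0$ shows that exactly $N$ matrices have each sign.

Define
$$\alpha(x)=(xG)_{\varepsilon(G)=1},\qquad\beta(x)=(xG)_{\varepsilon(G)=-1},$$
and pad both words with $n-N$ zeros. Since (2) vanishes, they have the same Hamming weight. So $\alpha(x)\mapsto\beta(x)$ is a well-defined weight-preserving map on a submodule of $M^n$.

The map $x\mapsto xG$ is zero only for $G=0$, which has sign $1$. Hence $\alpha(X)$ has $n-N+1$ identically zero coordinates, while $\beta(X)$ has $n-N$. By Lemma 3, isometries of $M^n$ are monomial, so they preserve this number. The map does not extend. ∎

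*Proof of Theorem 2.* Condition (B) holds because every submodule is a summand. Condition (C) holds because each $H_i$ contains a copy of $L$. Condition (A) says that $H$ is finitely generated. By Theorem 1, part 4 or part 6, the MEP is therefore equivalent to finite generation, (D) and (Ham). Under the first two conditions, each $H_E$ has the form $(L^k)^{|E|}$. Proposition 6 then turns (Ham) into the stated numerical condition. ∎

**Sources of the ideas in this section.** Comparing the two lists of kernels is Dyshko's method [4], and the zero-coordinate obstruction is Wood's [3]. Passing to a minimal object on which two counts disagree is familiar from null designs and trades [9, 10], and related minimality arguments appear in [1, 4]. Counting linear maps to obtain $\prod(z-q^s)$ is classical [11]. Identity (2) is modelled on Stanley's factorization for supersolvable lattices [12].

## 6. Two by-products

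The other structural results announced in the abstract of [1] follow quickly.

**The isometry group** ([1, Theorem 3.1, Corollary 3.1]). Assume the hypothesis of Lemma 3. Let $Q$ be the group of those $\lambda\in\operatorname{Aut}(P,\omega)$ that fix $P\setminus P^*$ pointwise and satisfy $H_i\cong H_{\lambda i}$ for all $i$. By Lemma 3, an automorphism $\varphi$ of $H$ is an isometry exactly when there is $\lambda\in Q$ with $\langle\varphi x\rangle=\lambda\langle x\rangle$ for all $x$.

Taking nonzero $x\in H_i$ shows that $\lambda$ is unique. So $\varphi\mapsto\lambda$ is a homomorphism, and its kernel consists of the automorphisms that preserve $\langle x\rangle$. Monomial maps show that it is onto $Q$.

Theorem 3.1 of [1] allows $\omega(I)$ to be replaced by a function $\varpi(I)$ with values in a set carrying an antisymmetric relation. The function must be monotone on ideals, and $\varpi(I)=\varpi({\downarrow}j)$ with $j\in I$ must force $I={\downarrow}j$. These assumptions give $(*)$. Apart from the sentence deducing $\omega(\lambda i)=\omega(i)$, the proof of Lemma 3 compares weights only through $(*)$ and antisymmetry. It therefore proves that version too, with preservation of $\omega$ replaced by the condition $\varpi(\lambda\langle x\rangle)=\varpi(\langle x\rangle)$ for all $x$.

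**Supports and canonical decomposition** ([1, Theorem 4.1]). Let $P$ be hierarchical, and assume (A) and (B). Take the $\omega(i)$ to be distinct powers of $2$. Then $w(x)$ determines $\langle x\rangle$, (UDP) holds, and the classes are singletons, so (Ham) is (A). By part 3 of Theorem 1, every map that preserves $\langle x\rangle$ extends to an automorphism that does so.

Let $C\subseteq H$ be semisimple. Choose a complement $C_r$ of $C\cap H_{W_{<r}}$ in $C\cap H_{W_{<r+1}}$, so that $C=\bigoplus_r C_r$. Consider the map
$$\sum_r c_r\longmapsto\sum_r(c_r)_{W_r}\qquad(c_r\in C_r).$$
It leaves the highest nonzero level component of a word unchanged, so it preserves $\langle x\rangle$. Its extension carries $C$ to a direct sum of submodules, each supported in one level.
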